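\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\FF{{\mathbb F}}
\def\pp{{\mathbb P}}
\def\PG{{\rm PG}}
\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}

\begin{document}
\begin{center}
{\Large\sc Sets without tangents containing a conic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper deals with point sets in a Desarguesian plane of odd order $q$ that contain a conic and meet no line in exactly one point. Such a set has at least $3(q+1)/2$ points. This size occurs for $q=3,7,11$, and it has been conjectured, following Blokhuis, Seress and Wilbrink, that it occurs for no other $q$. We prove this in every characteristic, with a linear gap: for all other odd $q$ the set has more than $8(q+1)/5$ points. The argument shows that a certain envelope attached to a small set is a perfect square, which yields a linear relation among powers of bilinear forms. We apply this to three kinds of objects: sets with no external tangent, sets without tangents and complete exterior sets of a conic.
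\end{abstract}

\section*{Introduction}

A nonempty subset of the plane $\PG(2,q)$ is a {\em set without tangents} if no line meets it in exactly one point. For even $q$ the smallest ones are the hyperovals. For odd $q$ the subject goes back to Blokhuis, Seress and Wilbrink (\cite{BSW1}), who proved that at least $q+\frac14\sqrt{2q}+2$ points are needed. The minimum sizes for $q=3,5,7,9,11$ are $6,10,12,15,18$ (see \cite{VdV}).

Let $q$ be odd and let $\CC$ be a nonsingular conic. A line is {\em external} if it misses $\CC$, and a point is {\em exterior} if it lies on two tangents to $\CC$. A set without tangents containing $\CC$ needs a further point on each of the $q+1$ tangents to $\CC$, so it has at least $(q+1)/2$ points off $\CC$. For $q=7$ and $q=11$ this many points do suffice, and the resulting sets have the minimum sizes $12$ and $18$.

These two examples led to the notion of a {\em complete exterior set}: a set of $(q+1)/2$ exterior points, any two of which span an external line. Such a set forms with $\CC$ a set without tangents exactly when no three of its points are collinear. It is shown in \cite{BSW2} that for $q\equiv 1 \pmod 4$ a complete exterior set lies on a line. For $q\equiv 3\pmod 4$ there are other examples in the range $7\leq q\leq 31$. The authors conjecture that there are no more and check this by computer for $q<131$. They also find three collinear points in every example with $q>11$. Hence the conjecture, stated in \cite[Section 3]{VdV}, that apart from the trivial case $q=3$ {\em a conic and $(q+1)/2$ exterior points form a set without tangents only when $q=7$ or $q=11$.}

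Our purpose is to prove this last conjecture, and to show that in all other planes one needs more than $3(q+1)/5$ points off the conic, exterior or not. We do not settle the broader conjecture of \cite{BSW2}, which also covers exterior sets having collinear triples.

Several ingredients are classical. The envelope used below is modeled on Segre's lemma of tangents and his envelope of an arc (\cite{Segre}; see \cite{BL} for a modern account and \cite{BC} for its use beyond arcs). Passing to circles on an elliptic quadric recalls the chains of Bruen (\cite{Bruen}), in connection with which the examples for $q=7,11$ appear in \cite{Korch}. The last step is a version in positive characteristic of the catalecticant bound for powers of a quadratic form (\cite{Reznick}), akin to the bound for spherical designs in \cite{DGS}.

The paper is organized as follows.

Section 1 fixes coordinates and recalls two elementary tools.

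Section 2 attaches to a set of points a family of circles on $\pp^1\times\pp^1$, along with a binary form on each circle that records its surplus intersections. Up to sign, the squares of these forms are cut out by a single plane curve, the envelope.

Section 3 is the core of the argument. A count of multiplicities shows that the envelope of a small set is a square. We then derive a linear relation from its square root and find out when such a relation can hold.

Section 4 collects the geometric consequences.

The main results are the following, where $q$ is any odd prime power.
\begin{itemize}
\item Theorem~\ref{main} concerns a nonempty set $E$ off $\CC$ that meets no external line in exactly one point. If $q$ is prime, or if some tangent to $\CC$ meets $E$ exactly once, then $|E|>3(q+1)/5$ unless $q\in\{3,7,11\}$.
\item Theorem~\ref{gap} says that for $q\notin\{3,7,11\}$ a set without tangents containing a conic has more than $8(q+1)/5$ points.
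\item Theorem~\ref{conj} proves the conjecture: a complete exterior set with no three collinear points exists if and only if $q\in\{3,7,11\}$.
\end{itemize}

\section{Conics and bilinear forms}

Throughout, $q=p^h$ is odd, $n:=(q+1)/2$, and $K$ is an algebraic closure of $\FF_q$. {\em Rational} means defined over $\FF_q$. The superscript $(q)$ raises all entries of a vector or a matrix to the $q$th power. For $z,w\in K^2$ set $[z,w]:=z_1w_2-z_2w_1$. Recall that a point off $\CC$ lies on at most two tangents to $\CC$ and on at least $n-1$ external lines.

All nonsingular conics are projectively equivalent. So we may take the points of $\PG(2,q)$ to be the nonzero symmetric bilinear forms on $\FF_q^2$ up to scalars, and $\CC$ to be the locus of the rank one forms $b_v(z,w)=[z,v][w,v]$.

Let $X:=\pp^1_K\times\pp^1_K$. A point $(z,w)\in X$ defines the line
$$\Lambda(z,w):=\{b\,|\,b(z,w)=0\},$$
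which meets the conic, over $K$, exactly in $b_z$ and $b_w$. Its coordinates are
$$y_0=z_1w_1,\qquad y_1=z_1w_2+z_2w_1,\qquad y_2=z_2w_2 .$$
Thus $\Lambda$ is a double cover of the dual plane $\Pi$, namely the quotient of $X$ by the exchange of $z$ and $w$. It identifies forms of degree $m$ on $\Pi$ with symmetric forms of bidegree $(m,m)$ on $X$. It is ramified along the diagonal, whose image is the conic with equation
$$Q:=y_1^2-4y_0y_2=[z,w]^2 .$$
We use the same letter for a form and for the curve it defines.

Consider the finite set
$$\Omega:=\{(w^{(q)},w)\,|\,w\in\pp^1(\FF_{q^2})\}\subset X,$$
which is stable under the exchange. The line $\Lambda(w^{(q)},w)$ is rational. It is a tangent to $\CC$ when $w\in\pp^1(\FF_q)$, and an external line otherwise.

We write $I_x(\_\,,\_)$ for the intersection multiplicity at $x$.

\begin{Lemma}\label{glue}
Let $\Gamma_1,\ldots,\Gamma_N\subset X$ be distinct smooth curves of bidegree $(1,1)$, with union $D$, and let $s_i$ be a section of $\OO(m,m)$ on $\Gamma_i$. Assume that at each singular point $x$ of $D$ one of the following holds:
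\begin{enumerate}
\item[{\rm (a)}] Exactly two of the curves pass through $x$, they meet transversally, and their sections agree at $x$.
\item[{\rm (b)}] For every $\Gamma_i$ through $x$, the order of $s_i$ at $x$ is at least $\sum_{j\neq i}I_x(\Gamma_i,\Gamma_j)$.
\end{enumerate}
Then some form of bidegree $(m,m)$ restricts to $s_i$ on $\Gamma_i$ for every $i$.
\end{Lemma}
\demo Let $t_i$ be a local equation of $\Gamma_i$ at $x$. In case (a), two local functions with the same value at a node glue to a local function on $D$. In case (b), one can write $s_i=u_i\prod_{j\neq i}t_j$ on $\Gamma_i$ with $u_i\in\OO_{X,x}$, and $\sum_i u_i\prod_{j\neq i}t_j$ restricts to each $s_i$. Hence the $s_i$ form a section of $\OO_D(m,m)$. It lifts to $X$ because $H^1(X,\OO(m-N,m-N))=0$ by the K\"unneth formula.
\qed

\begin{Lemma}\label{lagrange}
Let $z_0,\ldots,z_N\in K^2$ be pairwise linearly independent vectors and let $A$ be a binary form of degree $N-1$. Then
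$$\sum_{i=0}^N\frac{A(z_i)}{\prod_{j\neq i}[z_i,z_j]}=0.$$
\end{Lemma}
\demo The sum is homogeneous of degree $-1$ in each vector, so after a change of basis we may assume $z_i=(t_i,1)$. The sum is then the coefficient of $t^N$ in the Lagrange interpolation formula for $A(t,1)$ at $t_0,\ldots,t_N$.
\qed

\section{The envelope}

\subsection{The excess forms}

\begin{Definition}\rm
A nonempty set $E\subset\PG(2,q)\setminus\CC$ has {\em no external tangent} if no external line meets it in exactly one point. Its {\em excess} is $k:=|E|-n$.
\end{Definition}

Until the end of Section 3 we fix such a set $E=\{b_1,\ldots,b_N\}$, so that $N=n+k$.

Each $b_i$ is symmetric and nondegenerate. Hence it is proportional over $K$ to
$$\pi_i(z,w):=[z,M_iw],$$
where $M_i$ has trace $0$ and determinant $1$. In particular $M_i^2=-\mathbb I$. Since $M_i$ is a scalar multiple of a rational matrix, $M_i^{(q)}=\pm M_i$, and so
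\begin{equation}\label{theta}
M_i^{(q)}M_i=\theta_i\,\mathbb I,\qquad \theta_i\in\{1,-1\}.
\end{equation}
Set further $M_0:=\mathbb I$, $\pi_0:=[z,w]$ and $\theta_0:=1$.

For $0\leq i\leq N$, the {\em circle} $\Gamma_i:=\{\pi_i=0\}\subset X$ is parametrized by $w\mapsto(M_iw,w)$. Through this substitution, sections of $\OO(m,m)$ on $\Gamma_i$ become binary forms of degree $2m$ in $w$. The circles are distinct and $\Gamma_0$ is the diagonal. For $i\geq1$, one has $(z,w)\in\Gamma_i$ if and only if $b_i\in\Lambda(z,w)$. Define
$$F_i(w):=\prod_{0\leq j\leq N,\ j\neq i}[M_iw,M_jw],\qquad H_i(w):=[M_iw,w^{(q)}].$$
Here $F_i$ is a nonzero form of degree $2N$, whose divisor is the one cut on $\Gamma_i$ by the other circles.

\begin{Lemma}\label{excess}
With the above notation:
\begin{enumerate}
\item[{\rm (a)}] For $0\leq i\leq N$, the form $H_i$ has $q+1$ simple zeros, which correspond to the points of $\Gamma_i\cap\Omega$.
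\item[{\rm (b)}] For $i\geq1$, the quotient $e_i:=F_i/H_i$ is a nonzero form of degree $2k$. In particular, $k\geq 0$.
\item[{\rm (c)}] For $i\geq1$, one has $e_i(M_iw)=\pm e_i(w)$.
\end{enumerate}
\end{Lemma}
\demo (a) A vector $w\neq0$ is a zero of $H_i$ if and only if $w^{(q)}=\kappa_iM_iw$ for some $\kappa_i\in K^*$. In this case (\ref{theta}) gives
\begin{equation}\label{kappa}
w^{(q^2)}=\kappa_i^{q+1}\theta_i\,w,
\end{equation}
so the corresponding point lies in $\Omega$. The converse is clear. Moreover, since $\det M_i=1$,
\begin{equation}\label{derivative}
H_i(w+tv)\equiv t\,[M_iv,\kappa_iM_iw]=t\,\kappa_i[v,w]\pmod{t^2}
\end{equation}
for every $v\in K^2$. Therefore the zero is simple.

(b) By (a), it is enough to see that every $x\in\Gamma_i\cap\Omega$ lies on a second circle. If $x$ is on the diagonal, take $\Gamma_0$. Otherwise $\Lambda(x)$ is an external line through $b_i$, so it contains another point of $E$.

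(c) Each $\pi_j$ is symmetric or alternating, hence
$$F_i(M_iw)=\prod_{j\neq i}\pi_j(-w,M_iw)=\pm F_i(w).$$
Likewise $H_i(M_iw)=\pm\pi_i(w,w^{(q)})=\pm\pi_i(w^{(q)},w)=\pm H_i(w)$.
\qed

\medskip

We call $e_1,\ldots,e_N$ the {\em excess forms} of $E$.

\subsection{Gluing the squares}

The next result plays the part of Segre's lemma of tangents.

\begin{Proposition}\label{envelope}
There is a symmetric form $\Phi$ of bidegree $(2k,2k)$ such that
\begin{equation}\label{restriction}
\Phi(M_iw,w)=\theta_i\,e_i(w)^2\qquad (1\leq i\leq N).
\end{equation}
\end{Proposition}
\demo We apply Lemma~\ref{glue} to $\Gamma_1,\ldots,\Gamma_N$ and $s_i=\theta_ie_i^2$. Let $x$ be a singular point of the union. For each $\Gamma_i$ through $x$ with $i\geq 1$, let $\nu_i\geq1$ be the order of $F_i$ at $x$. Note that $\nu_i$ is at least the sum occurring in condition (b). The order of $s_i$ at $x$ is $2\nu_i$ if $x\notin\Omega$, and $2\nu_i-2$ if $x\in\Omega$. So condition (b) holds unless $x\in\Omega$ and some $\nu_i$ equals $1$.

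In the remaining case $x$ lies on exactly two circles $\Gamma_i,\Gamma_j$, which meet transversally. Write $x=(M_iw,w)$ and
$$M_jw=\lambda M_iw,\qquad w^{(q)}=\kappa_iM_iw=\kappa_jM_jw,$$
so that $\kappa_i=\lambda\kappa_j$. Comparing (\ref{kappa}) for $i$ and $j$ yields $\lambda^{q+1}=\theta_i\theta_j$.

The factors of $F_i$ and $F_j$ that vanish at $w$ are opposite to each other. Each of the other $N-1$ factors of $F_j$ takes at $w$ a value $\lambda$ times that of the matching factor of $F_i$. Hence $F_j/F_i$ has the value $-\lambda^{N-1}$ at $w$. By (\ref{derivative}), $H_i/H_j$ has the value $\lambda$ there. Thus $e_j(w)=-\lambda^Ne_i(w)$. As $2N=q+1+2k$, we get
$$\theta_je_j(w)^2=\lambda^{2k}\,\theta_ie_i(w)^2 .$$
A form of degree $2k$ in $z$ is multiplied by $\lambda^{2k}$ on passing from $(M_iw,w)$ to $(M_jw,w)$. So this equality says that $s_i$ and $s_j$ agree at $x$, which is condition (a).

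We obtain a form $\Phi$ satisfying (\ref{restriction}). Replacing $w$ by $M_iw$ in (\ref{restriction}) and using Lemma~\ref{excess} (c) gives $\Phi(w,M_iw)=\theta_ie_i(w)^2$. Therefore the symmetric form $\frac12(\Phi(z,w)+\Phi(w,z))$ also satisfies (\ref{restriction}).
\qed

\medskip

Fix such a $\Phi$ and call it the {\em envelope} of $E$. It is a curve of degree $2k$ in $\Pi$.

For $i\geq1$ the symmetric form $\pi_i$ is a linear form $\ell_i$ on $\Pi$, defining a rational line that is not a component of $\Phi$. The matrix $M_i$ has two distinct eigenlines, so $\ell_i$ meets $Q$ transversally at two points. These are the branch points of the double cover $\Gamma_i\to\ell_i$.

\begin{Lemma}\label{contact}
Let $P\in\Pi$ lie on exactly $m=m_P\geq1$ of the lines $\ell_i$. Then $I_P(\Phi,\ell_i)$ has the same value $2r_P$ for all these lines, where
$$r_P=\left\{\begin{array}{ll}
m-1\ \mbox{or}\ m-2,&\mbox{if}\ P\notin Q,\\
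m-1,&\mbox{if}\ P\in Q\ \mbox{is rational},\\
1/2,&\mbox{if}\ P\in Q\ \mbox{is not rational}.
\end{array}\right.$$
In the last case $m=1$. In addition, $\sum_Pm_Pr_P=Nk$.
\end{Lemma}
\demo Fix $x\in\Lambda^{-1}(P)$. If $P\notin Q$, the cover is unramified at $x$ and $F_i$ has order $m-1$ there. Thus $e_i$ has order $m-2$ or $m-1$, according as $x\in\Omega$ or not.

If $P\in Q$, the ramification index is $2$, so $I_P(\Phi,\ell_i)$ is the order of $e_i$ at $x$. The order of $F_i$ is $2(m-1)+1$, the last summand coming from $\Gamma_0$. Here $x\in\Omega$ if and only if $P$ is rational. If $P$ is not rational then $m=1$, because two rational lines meet at a rational point. This gives the stated values.

The last assertion is B\'ezout's theorem for $\Phi$ and $\ell_1\cdots\ell_N$.
\qed

\section{The role of a square root}

\subsection{The envelope of a small set}

We will use the classical inequality
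\begin{equation}\label{genus}
\sum_P\mu_P(\mu_P-1)\leq\delta(\delta-1)
\end{equation}
for the multiplicities $\mu_P$ of a reduced plane curve of degree $\delta$. It holds in every characteristic, and follows from the irreducible case by B\'ezout's theorem (see \cite[Section 5.4]{Fulton}).

\begin{Theorem}\label{square}
If $N\geq6k$, then $\Phi=G^2$ for some form $G$ of bidegree $(k,k)$ on $X$.
\end{Theorem}
\demo Factor $\Phi=R\,T^2Q^{\epsilon}$ in $K[y_0,y_1,y_2]$, where $\epsilon\in\{0,1\}$ and $R$ is squarefree and prime to $Q$. Since $Q=\pi_0^2$ on $X$, it suffices to show that $R$ is constant. Suppose that $\delta:=\deg R\geq1$. In particular, $k\geq1$.

Let $P$ be a point of $R$ lying on some $\ell_i$. Write $m=m_P$, $r=r_P$, and let $\mu$ be the multiplicity of $R$ at $P$. Set
$$J_P:=\sum_{i=1}^NI_P(R,\ell_i),\qquad
\omega_P:=\left\{\begin{array}{ll}\mu(\mu-1),&P\notin Q,\\[2pt] \mu(\mu-1)+\frac13,&P\in Q.\end{array}\right.$$

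{\sc Claim:} $J_P^2\leq6\,m\,r\,\omega_P$.

\smallskip

Since $r>0$, Lemma~\ref{contact} gives $m\leq3r$, and even $m\leq2r$ if $P\in Q$.

\smallskip

\noindent{\bf First case:} no $\ell_i$ is tangent to $R$ at $P$.

Then each of the $m$ lines meets $R$ at $P$ with multiplicity $\mu$, and $J_P=m\mu$. If $\mu\geq2$, one has $m^2\mu^2\leq 3mr\cdot2\mu(\mu-1)$, as required. Suppose $\mu=1$. At a point off $Q$, both $I_P(\Phi,\ell_i)$ and $I_P(T^2Q^\epsilon,\ell_i)$ are even, hence so is $I_P(R,\ell_i)$. Therefore $P\in Q$, and $J_P^2=m^2\leq2mr=6mr\omega_P$.

\smallskip

\noindent{\bf Second case:} exactly $u\geq1$ of the lines are tangent to $R$ at $P$.

Here $u\leq\min\{\mu,m\}$, and $2r$ exceeds the multiplicity of $\Phi$ at $P$. In particular $r\neq1/2$, so $r\leq m-1$. All $m$ lines meet $\Phi$ at $P$ with multiplicity $2r$, so all of them are tangent to $\Phi$. None is tangent to $Q$. Hence the other $m-u$ lines are tangent to $T$, whose multiplicity at $P$ is then at least $m-u$. It follows that
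$$I_P(R,\ell_i)\leq2(r-m+u)$$
for each of the $m$ lines. For a line tangent to $R$ this gives $\mu<2(u-1)\leq2\mu-2$, whence $\mu\geq3$. Summing over the lines,
$$J_P\leq2m(r-m+u)=2ru-2(m-r)(m-u)\leq2r\mu .$$
Thus $J_P^2\leq4mr\mu^2\leq6mr\mu(\mu-1)$, and the claim is proved.

\smallskip

Now $R$ meets $Q$ in at most $2\delta$ points, so (\ref{genus}) yields
$$\sum_P\omega_P\leq\delta(\delta-1)+\frac{2\delta}{3}<\delta^2 .$$
By B\'ezout's theorem, the claim, the Cauchy--Schwarz inequality and Lemma~\ref{contact},
$$(N\delta)^2=\Big(\sum_PJ_P\Big)^2\leq6\Big(\sum_Pm_Pr_P\Big)\Big(\sum_P\omega_P\Big)<6Nk\,\delta^2 .$$
This says that $N<6k$, against the hypothesis.
\qed

\subsection{A relation among powers}

Set $d:=n-2=(q-3)/2$. The exponent in the next relation does not depend on the excess.

\begin{Proposition}\label{relation}
Assume that $N\geq6k$. Then:
\begin{enumerate}
\item[{\rm (a)}] There are $c_0\in K$ and $c_1,\ldots,c_N\in K^*$ such that
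\begin{equation}\label{powers}
c_0\pi_0^d+c_1\pi_1^d+\cdots+c_N\pi_N^d=0.
\end{equation}
\item[{\rm (b)}] One can take $c_0\neq0$ if $k=0$, or if some tangent to $\CC$ meets $E$ in exactly one point.
\end{enumerate}
\end{Proposition}
\demo (a) Let $G$ be as in Theorem~\ref{square}. By (\ref{restriction}), for $i\geq1$ one has $G(M_iw,w)=c_ie_i(w)$, where $c_i$ is a constant with $c_i^2=\theta_i$. Thus
$$G(M_iw,w)\,H_i(w)=c_i\,F_i(w).$$
For $i=0$ use the same equation to define a rational function $c_0(w)$, homogeneous of degree $0$.

Take $v\in K^2$ and a general $w\in K^2$. Apply Lemma~\ref{lagrange} to the vectors $M_iw$, $0\leq i\leq N$, and to
$$A(z):=G(z,w)\,[z,w^{(q)}]\,[v,z]^d,$$
which has degree $k+1+d=N-1$ in $z$. The denominators are the $F_i(w)$, so the outcome is
$$c_0(w)\,\pi_0(v,w)^d+\sum_{i=1}^Nc_i\,\pi_i(v,w)^d=0 .$$
In particular $c_0(w)[v,w]^d$ is a polynomial in $w$ for every $v$. Hence $c_0$ has no pole on $\pp^1$ and is a constant.

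(b) By its definition, $c_0=0$ if and only if $G$ vanishes on the diagonal, that is, if and only if $\Phi$ vanishes on $Q$. If $k=0$ then $\Phi$ is a nonzero constant. A tangent meeting $E$ exactly once is a rational point $P\in Q$ with $m_P=1$, and then $\Phi(P)\neq0$ by Lemma~\ref{contact}.
\qed

\begin{Proposition}\label{obstruction}
Suppose that a relation {\rm (\ref{powers})} holds with $c_0\neq0$. Then:
\begin{enumerate}
\item[{\rm (a)}] $q$ is prime and $q\equiv3\pmod4$.
\item[{\rm (b)}] $N\geq(q+1)(q+5)/32$.
\end{enumerate}
\end{Proposition}
\demo (a) The digits of $d=\sum_{j=0}^{h-1}d_jp^j$ in base $p$ are
$$d_0=\frac{p-3}{2},\qquad d_1=\cdots=d_{h-1}=\frac{p-1}{2}.$$
Let $W_j$ be the space of forms of bidegree $(d_j,d_j)$ in $z,w$. Consider the $K$-linear map
$$W_0\otimes\cdots\otimes W_{h-1}\longrightarrow K[z,w],\qquad \bigotimes_jA_j\longmapsto\prod_jA_j(z^{(p^j)},w^{(p^j)}).$$
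Since every $d_j<p$, it sends distinct tensors of monomials to distinct monomials, so it is injective.

The power $\pi_i^d$ is the image of $\tau_i:=\bigotimes_j\pi_{i,j}^{d_j}$, where $\pi_{i,j}$ is obtained by raising the coefficients of $\pi_i$ to the power $p^j$. Therefore $\sum_{i=0}^Nc_i\tau_i=0$.

Now exchange $z$ and $w$ in the single factor $W_j$. This fixes $\tau_1,\ldots,\tau_N$, because $\pi_{i,j}$ is symmetric for $i\geq1$, while it multiplies $\tau_0$ by $(-1)^{d_j}$. As $c_0\tau_0\neq0$, every digit $d_j$ is even. If $h\geq2$ this is impossible, since $d_1=d_0+1$. So $h=1$ and $(p-3)/2$ is even.

(b) Write $d=2s$, with $s=(p-3)/4$. On $\Pi$, the relation expresses $Q^s$ as a linear combination of $\ell_1^{2s},\ldots,\ell_N^{2s}$. Change coordinates over $K$ so that $Q=y_0^2+y_1^2+y_2^2$. For a ternary form $B$, let $B(\partial)$ be the corresponding differential operator.

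Suppose $N<\binom{s+2}{2}$. Then some nonzero form $B$ of degree $s$ vanishes at the coefficient vectors of all the $\ell_i$. So $B(\partial)$ kills every $\ell_i^{2s}$, and hence kills $Q^s$.

Write $B=Q^jB_1$, where $Q\nmid B_1$ and $\deg B_1=s-2j$. One has
$$Q(\partial)\,Q^a=2a(2a+1)\,Q^{a-1},$$
and the coefficient is nonzero for $1\leq a\leq s$ because $2s+1<p$. Thus $B_1(\partial)$ kills $Q^{s-j}$. On the other hand, by the Leibniz rule,
$$B_1(\partial)\,Q^{s-j}\equiv2^{s-2j}\,\frac{(s-j)!}{j!}\,B_1\,Q^j\not\equiv0\pmod{Q^{j+1}}.$$
This contradiction shows that $N\geq\binom{s+2}{2}=(q+1)(q+5)/32$.
\qed

\section{Three applications}

\subsection{Sets with no external tangent}

\begin{Theorem}\label{main}
Let $q$ be odd, $q\notin\{3,7,11\}$, and let $E\subset\PG(2,q)\setminus\CC$ be a nonempty set with no external tangent. Assume one of the following:
\begin{enumerate}
\item[{\rm (a)}] Some tangent to $\CC$ meets $E$ in exactly one point.
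\item[{\rm (b)}] $q$ is prime.
\end{enumerate}
Then $|E|>3(q+1)/5$.
\end{Theorem}
\demo Suppose that $N=|E|\leq3(q+1)/5$. This means that $5k\leq n$, or equivalently $N\geq6k$. So Proposition~\ref{relation} provides a relation (\ref{powers}).

If $c_0\neq0$, Proposition~\ref{obstruction} shows that $q$ is a prime congruent to $3$ modulo $4$ with $(q+5)/32\leq3/5$. Then $q\in\{3,7,11\}$, which has been excluded.

By Proposition~\ref{relation} (b), we are left with the case where $c_0=0$, $k\geq1$ and $q$ is prime. Let $B$ be any form of degree $d$ and apply $B(\partial)$ to $\sum_{i=1}^Nc_i\ell_i^d=0$. Since $d!\neq0$ in $K$, this gives
\begin{equation}\label{CB}
\sum_{i=1}^Nc_i\,B(b_i)=0,
\end{equation}
where the point $b_i$ is represented by the coefficient vector of $\ell_i$.

At least $n-1$ external lines pass through $b_1$, each containing another point of $E$, and $n-1\geq5k-1\geq2(k+1)$. So we can pick $2(k+1)$ points of $E\setminus\{b_1\}$ on distinct lines through $b_1$. Join them in pairs by $k+1$ lines, none of which contains $b_1$. Through each of the remaining $N-1-2(k+1)$ points of $E\setminus\{b_1\}$ choose one more line avoiding $b_1$.

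Altogether these are $N-k-2=d$ lines. Their product $B$ vanishes at $b_2,\ldots,b_N$ but not at $b_1$. Since $c_1\neq0$, this contradicts (\ref{CB}).
\qed

\begin{Remark}\rm
Take as a parity check matrix, over any field, the incidence matrix of the external lines with the points off $\CC$. Codes of this kind, with the exterior and the interior points taken separately, were studied in \cite{DMM}. The support of a nonzero codeword has no external tangent. Thus, for odd primes $q\notin\{3,7,11\}$, the minimum distance exceeds $3(q+1)/5$, whereas counting the lines through one point gives only about $q/2$.
\end{Remark}

\subsection{Sets without tangents}

\begin{Theorem}\label{gap}
Let $q$ be odd, $q\notin\{3,7,11\}$, and let $S\subset\PG(2,q)$ be a set without tangents. Then:
\begin{enumerate}
\item[{\rm (a)}] If $|S\cap\CC|>3(q+1)/5$, or if $q$ is prime, then $|S\setminus\CC|>3(q+1)/5$.
\item[{\rm (b)}] If $\CC\subset S$, then $|S|>8(q+1)/5$.
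\end{enumerate}
\end{Theorem}
\demo (a) Let $E:=S\setminus\CC$. The tangent to $\CC$ at any point of $S\cap\CC$ meets $E$. In particular $E\neq\emptyset$. An external line meets $S$ only in points of $E$, so $E$ has no external tangent.

If $q$ is prime, or if some tangent to $\CC$ meets $E$ exactly once, apply Theorem~\ref{main}. Otherwise each tangent at a point of $S\cap\CC$ contains at least two points of $E$. Each point of $E$ lies on at most two tangents, so $|E|\geq|S\cap\CC|>3(q+1)/5$.

(b) This follows from (a), as $|\CC|=q+1$.
\qed

\begin{Remark}\rm
For $q=5$, item (b) reads $|S|\geq10$. This is attained by the set consisting of a conic and four further points described in \cite[Section 3]{VdV}.
\end{Remark}

\subsection{Complete exterior sets}

\begin{Theorem}\label{conj}
For an odd prime power $q$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\CC$ has a complete exterior set with no three collinear points.
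\item[{\rm (ii)}] Some set without tangents consists of $\CC$ and $(q+1)/2$ further points.
\item[{\rm (iii)}] $q\in\{3,7,11\}$.
\end{enumerate}
\end{Theorem}
\demo (i) $\Rightarrow$ (ii) Let $E$ be such a set. No two of its $n$ points lie on a common tangent to $\CC$, so all $2n=q+1$ tangents meet $E$. An exterior point lies on exactly $n-1$ external lines. For a point of $E$, these are the $n-1$ distinct lines joining it to the other points of $E$. Hence no line meets $\CC\cup E$ exactly once.

(ii) $\Rightarrow$ (iii) This follows from Theorem~\ref{gap} (b), since $3/2<8/5$.

(iii) $\Rightarrow$ (i) The examples are known (see \cite{BSW2}, \cite{VdV}), and we include them for completeness. For $q=3$ take the two exterior points of an external line.

For $q=7,11$ use the conic $v\cdot v=0$ given by the standard dot product. A point $v$ is exterior when $-v\cdot v$ is a nonzero square. The line through $v$ and $v'$ is external when $(v\cdot v')^2-(v\cdot v)(v'\cdot v')$ is a nonsquare.

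For $q=7$ take the four points $(1,\pm1,\pm1)$. Here $-v\cdot v=2^2$ and $v\cdot v'=\pm1$, and $1-3^2=6$ is a nonsquare. Any three of the vectors have determinant $\pm4$.

For $q=11$ take the six points $(0,1,\pm4)$, $(1,\pm4,0)$, $(\pm4,0,1)$. Here $-v\cdot v=4^2$ and $v\cdot v'=\pm4$, and $4^2-6^2=2$ is a nonsquare. Any three of the vectors have determinant $\pm1$ or $\pm3$.
\qed

\begin{Question}\rm
There are sets without tangents of size $2q-2$ that contain all but two points of a conic (\cite{BSW1}). Can the constant $8/5$ in Theorem~\ref{gap} be replaced by $2-o(1)$?
\end{Question}

\end{document}
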